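# A short proof that the stochastic algorithm for Riemannian p-means converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon, Dombry, Phan and Yang proved that stochastic gradient descent converges to the $p$-mean of a measure on a regular geodesic ball. For $p\ge2$ the objective need not be convex, and their proof relies on Afsari's theorem that it has only one critical point. We replace that theorem, and the growth estimates drawn from it, by one pointwise inequality obtained by adding two copies of the spherical law of cosines. We also deduce their functional central limit theorem from Donsker's theorem, under a weaker condition on the step size.

## 1. Introduction

### 1.1 The theorems

Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and sectional curvature at most $\alpha^2$, where $\alpha>0$. Fix $p\in[1,\infty)$, $a\in M$ and $r>0$ with

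$$
2r<\min\Big\{\operatorname{inj}M,\frac{\pi}{2\alpha}\Big\}\quad\text{if }p<2,
\qquad
2r<\min\Big\{\operatorname{inj}M,\frac{\pi}{\alpha}\Big\}\quad\text{if }p\ge2 .
$$

Let $\mu$ be a probability measure supported in a compact subset $K_\mu$ of the open ball $B(a,r)$. Assume that its support is not a single point and, if $p=1$, is not contained in a geodesic. Put

$$
\varepsilon=\tfrac12\rho\big(K_\mu,B(a,r)^c\big),\qquad K=\bar B(a,r-\varepsilon),\qquad B=\bar B(a,r),\qquad H(x)=\int\rho(x,y)^p\,\mu(dy).
$$

For $x,y\in B$ let

$$
v(x,y)=-\operatorname{grad}_x\rho(\cdot,y)^p=p\,\rho(x,y)^{p-2}\exp_x^{-1}y,\qquad v(x,x)=0 .
$$

Given independent points $P_1,P_2,\dots$ with law $\mu$, the algorithm is

$$
X_0=x_0\in K,\qquad X_{k+1}=\exp_{X_k}\big(t_{k+1}v(X_k,P_{k+1})\big).
$$

**Theorem 1.** *The function $H$ has a unique minimizer $e$ on $M$. If*

$$
0<t_k\le\frac{\varepsilon}{p(2r)^{p-1}},\qquad \sum t_k=\infty,\qquad \sum t_k^2<\infty,
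$$

*then $X_k\to e$ almost surely and in $L^2$.*

This is the main theorem of Arnaudon, Dombry, Phan and Yang [3, Theorem 2.3]. They also assume a lower curvature bound and $t_k\le1/C_{p,\mu,K}$, where $C_{p,\mu,K}>0$ is a constant satisfying

$$
H-H(e)\ge\tfrac12C_{p,\mu,K}\,\rho(\cdot,e)^2\quad\text{on }K. \tag{1}
$$

We need neither assumption.

Their second theorem describes the fluctuations. Suppose that $p\ge2$ or $e\notin\operatorname{supp}\mu$, so that $H$ is $C^2$ near $e$. Let $A$ be its Hessian at $e$, viewed as an operator on $T_eM$, and let $\lambda$ be the least eigenvalue of $A$. Let $\Gamma$ be the covariance of $v(e,P_1)$.

**Theorem 2.** *In this situation, suppose also that $t_k=\delta/k$ for all large $k$, with $\delta\lambda>1/2$. Let $Q=\delta A-I$, and let $\beta$ be a Brownian motion in $T_eM$ with covariance $\delta^2\Gamma$. Then, in the Skorokhod space $D([0,\infty),T_eM)$,*

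$$
Y_n(t):=\frac{\lfloor nt\rfloor}{\sqrt n}\exp_e^{-1}X_{\lfloor nt\rfloor}
\ \Longrightarrow\
Y(t):=\int_0^t(s/t)^Q\,d\beta_s .
$$

This contains [3, Theorem 2.6], which assumes $\delta C_{p,\mu,K}>1$ and gives convergence on $(0,\infty)$. Indeed, expanding (1) at $e$ gives $C_{p,\mu,K}\le\lambda$.

### 1.2 The known proofs

For $p<2$ the function $H$ is convex on $B$. The proof in [3] uses the Lyapunov function $\rho(\cdot,e)^2$ and the estimate (1), which for $p=1$ is a theorem of Yang [13]. The Robbins–Siegmund argument [10] makes (1) unnecessary; see [7] for the Euclidean version.

The difficulty is the case $p\ge2$, where convexity fails. There [3] uses $H$ itself as Lyapunov function, together with (1) and the Polyak–Łojasiewicz inequality $|\operatorname{grad}H|^2\ge C(H-H(e))$. The shortest alternative I know is the general descent argument of Bonnabel [5], which shows that the gradient of a smooth objective tends to zero.

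Both routes need to know that $e$ is the only critical point of $H$ in the ball. This is Afsari's theorem [1], due to Kendall [9] for $p=2$. Afsari shows that the Hessian is positive definite at every critical point and then applies the Poincaré–Hopf theorem.

There are related results in metric spaces. Yokota [14] proves uniqueness of means and a law of large numbers in CAT(1) balls, building on Kendall's convex function of two variables. Boukhateb, Brunel and Stromme [6, Theorem 4.11] recently proved an explicit Polyak–Łojasiewicz inequality for barycenters ($p=2$) in CAT($\kappa$) domains.

The fluctuation theorem is proved in [3] by Jacobi field expansions, the Stroock–Varadhan approximation theorem and a diagonal extraction. The recent Euclidean version of Flamand and Brunel [7] uses the same probabilistic scheme and assumes $\delta\lambda>1$.

### 1.3 What is new

Take $\alpha=1$. For $p\ge2$ we use the Lyapunov function

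$$
V(x)=\frac{1-\cos\rho(x,e)}{\cos\rho(x,a)} .
$$

One first-derivative computation (Lemma 3) shows that $V$ decreases on average at an explicit rate. It uses only the inequality $H(e)\le H(x)$. The proof of Theorem 1 therefore needs no analysis of critical points, no topology, no convex function on a product space, and no growth or gradient-domination estimate. It assumes no result about means: their uniqueness is a by-product.

On the unit sphere the sublevel sets of $V$ are the caps $\{\langle x,e+sa\rangle\ge1\}$. Their centres slide from $e$ towards $a$ as they grow, so they stay in the hemisphere and remain convex, unlike large balls about $e$.

The quotient defining $V$ goes back to the work of Jäger and Kaul on harmonic maps [8], and it also underlies Kendall's function. The contribution here is its direct use for this algorithm, for every $p\ge2$. I have not compared Lemma 3 with the intermediate estimates of [6] and [14], and I claim no priority for the inequality in isolation.

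The remaining ingredients of Theorem 1 are known and are proved below for completeness. In Theorem 2, we use $V$ to get the mean square rate, and then write the error as a linear functional of a random walk. The latter idea is classical in stochastic approximation; see Walk [12].

## 2. Proof of Theorem 1

Multiplying distances by $\alpha$ and step sizes by $\alpha^{2-p}$ changes neither the algorithm nor the hypotheses. So assume $\alpha=1$.

We use two textbook facts; see [11], or the summary in [2, §2.1].

* **Convexity of balls.** Two points of $B$, or of $K$, are joined by a unique minimizing geodesic, and it stays in that ball. The function $\rho^2$ is smooth where $\rho<\operatorname{inj}M$, in particular near $B\times B$.
* **Hessian comparison.** If $\gamma$ is a unit-speed geodesic and $h(s)=\rho(\gamma(s),z)$, then $h''\ge(1-h'^2)\cot h$ wherever $0<h\le2r$.

The second fact says that the smooth function $f=\cos h$ satisfies $f''+f\le0$ as long as $h\le 2r$. Integrating against $\sin(\ell-s)$ over $[0,\ell]$, with $\ell<\pi$, gives the comparison form of the law of cosines:

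$$
f'(0)\sin\ell\ \ge\ f(\ell)-f(0)\cos\ell . \tag{2}
$$

Let $e$ be any minimizer of $H$ on the compact set $B$. In §2.4 we check that these are exactly the minimizers on $M$. For a function $F$ smooth near $B$, write

$$
LF(x)=\int d_xF\big(v(x,y)\big)\,\mu(dy).
$$

We shall find a smooth $V$ and a continuous $W$, both zero at $e$ and positive elsewhere on $B$, such that

$$
LV\le-W\quad\text{on }B. \tag{3}
$$

### 2.1 The case $p\ge2$

Write $c(x,y)=\cos\rho(x,y)$ and $V(x)=(1-c(x,e))/c(x,a)$. On $B$ we have $c(\cdot,a)\ge\cos r>0$.

**Lemma 3.** *For all $x,y\in B$,*

$$
c(x,a)\,d_xV\big(v(x,y)\big)\ \le\ \rho(e,y)^p-\rho(x,y)^p-p\cos r\;\rho(x,y)^{p-2}\,V(x).
$$

*Proof.* By continuity (with $0^0=1$), we may assume $\ell=\rho(x,y)>0$. Let a prime denote the derivative in $x$ along the unit vector pointing to $y$. By (2),

$$
\sin\ell\;c(x,z)'\ge c(y,z)-c(x,z)\cos\ell\qquad(z\in B).
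$$

Differentiate the identity $c(x,e)+V(x)\,c(x,a)=1$, and use this inequality with $z=e$ and $z=a$. Since $V\ge0$,

$$
\begin{aligned}
\sin\ell\;c(x,a)\,V'
&=-\sin\ell\,\big[c(x,e)'+V\,c(x,a)'\big]\\
&\le\cos\ell\,\big[c(x,e)+V\,c(x,a)\big]-c(y,e)-V\,c(y,a)\\
&\le\cos\ell-\cos\rho(e,y)-V\cos r .
\end{aligned}
$$

Multiply by $\psi(\ell)$, where $\psi(u)=p\,u^{p-2}\cdot\dfrac{u}{\sin u}$. The left side becomes $c(x,a)\,d_xV(v(x,y))$. Because $p\ge2$, the function $\psi$ is increasing on $(0,\pi)$. So, whichever of $\ell$ and $\rho(e,y)$ is larger,

$$
\psi(\ell)\big(\cos\ell-\cos\rho(e,y)\big)\le\int_\ell^{\rho(e,y)}\psi(u)\sin u\,du=\rho(e,y)^p-\ell^p .
$$

Finally, $\psi(\ell)\ge p\,\ell^{p-2}$. ∎

Integrating the lemma against $\mu$ gives

$$
c(x,a)\,LV(x)\le H(e)-H(x)-\kappa V(x)\le-\kappa V(x),
\qquad
\kappa=p\cos r\,\min_{x\in B}\int\rho(x,y)^{p-2}\mu(dy).
$$

Here $\kappa>0$ because $\mu$ is not a point mass. Since $0<c(x,a)\le1$, (3) holds with $W=\kappa V$.

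### 2.2 The case $1\le p<2$

Take $V=\frac12\rho(\cdot,e)^2$ and $W=H-H(e)$. Inequality (3) is trivial at $e$. For $x\ne e$, let $\gamma$ be the segment from $x$ to $e$, and let $h(s)=\rho(\gamma(s),y)<\pi/2$ with $y\in B$. If $y$ lies on $\gamma$, then $h^p=|s-s_0|^p$. Otherwise

$$
(h^p)''\ge p\,h^{p-2}\big[(p-1)h'^2+(1-h'^2)\,h\cot h\big]\ge0 .
$$

So $h^p$ is convex. It can be affine only if $p=1$ and $|h'|=1$, and then $y$ lies on the geodesic through $x$ and $e$.

Convexity gives

$$
d_xV\big(v(x,y)\big)=\big\langle\operatorname{grad}_x\rho(\cdot,y)^p,\exp_x^{-1}e\big\rangle\le\rho(e,y)^p-\rho(x,y)^p ,
$$

which also holds trivially for $y=x$. Integrating gives (3).

It remains to see that $W(x)>0$. Let $q$ be the midpoint of $\gamma$. If $W(x)=0$, then the continuous nonnegative function $y\mapsto\rho(x,y)^p+\rho(e,y)^p-2\rho(q,y)^p$ has integral $2H(e)-2H(q)\le0$. Hence it vanishes on $\operatorname{supp}\mu$, and $h^p$ is affine for every $y\in\operatorname{supp}\mu$. Then $p=1$ and the support lies on a geodesic, which is excluded.

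### 2.3 Convergence

As observed in [3], every step stays in $K$. Indeed, a step has length at most $t_{k+1}p(2r)^{p-1}\le\varepsilon$. It follows the segment from $X_k$ to $P_{k+1}$, which lies in $K$, and it overshoots $P_{k+1}\in\bar B(a,r-2\varepsilon)$ by at most $\varepsilon$.

For any $F$ smooth near $B$, Taylor's formula along the step therefore gives

$$
F(X_{k+1})=F(X_k)+t_{k+1}\,d_{X_k}F\big(v(X_k,P_{k+1})\big)+O(t_{k+1}^2). \tag{4}
$$

By compactness the implied constant is deterministic. By (3) and (4), for a suitable $C$,

$$
V(X_k)+\sum_{j<k}t_{j+1}W(X_j)+C\sum_{j>k}t_j^2
$$

is a nonnegative supermartingale for the filtration $\sigma(P_1,\dots,P_k)$. It converges almost surely to a finite limit. Hence, almost surely, $\sum_jt_{j+1}W(X_j)<\infty$ and $V(X_k)$ converges.

Since $\sum t_j=\infty$, we have $\liminf W(X_k)=0$. By compactness a subsequence of $(X_k)$ tends to $e$, so the limit of $V(X_k)$ is $0$. Thus $X_k\to e$ almost surely, and in $L^2$ by bounded convergence.

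The sequence $(X_k)$ does not depend on which minimizer $e$ was chosen. So the minimizer on $B$ is unique.

### 2.4 There is no minimizer outside $B$

This fact is part of the setting in [3], where it is quoted from [1]. Afsari's idea of reflecting in the boundary sphere, combined with (2), gives a short proof.

Let $\rho(a,z)=r+s$ with $s>0$. It suffices to find $z^*\in B$ that is strictly closer than $z$ to every $y\in B(a,r)$. If $s\ge r$, take $z^*=a$. Otherwise let $\gamma$ be a unit-speed minimizing geodesic from $a$ to $z$, and take $z^*=\gamma(r-s)$.

Suppose that $\rho(z,y)\le\rho(z^*,y)$. Then $\rho(z,y)<2r-s$. Every point of $\gamma$ is within $r$ of $a$ or within $s$ of $z$, hence within $2r$ of $y$. Apply (2) to $f(u)=\cos\rho(\gamma(u),y)$ from $u=r-s$, backwards to $0$ and forwards to $r+s$. Eliminating $f'(r-s)$ gives

$$
f(0)\sin2s+f(r+s)\sin(r-s)\le f(r-s)\sin(r+s)\le f(r+s)\sin(r+s).
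$$

This simplifies to $f(0)\cos s\le f(r+s)\cos r$. But $f(0)>\cos r$, and $f(r+s)<\cos s$ because $\rho(z,y)>s$. This contradiction completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

The chart $\phi=\exp_e^{-1}$ is smooth near $B$, and $d_e\phi=I$. Put $Z_k=\phi(X_k)$. Near $e$ we have $\int v(\cdot,y)\,\mu(dy)=-\operatorname{grad}H$, so

$$
L\phi=-A\phi+o(|\phi|). \tag{5}
$$

### Step 1. The rate $\mathbb E|Z_k|^2=O(1/k)$

We have $LV\le-\kappa V$ on $B$ for some $\kappa>0$. For $p\ge2$ this was shown in §2.1. For $p<2$ it follows from (3), since $W/V$ is bounded away from zero: near $e$ because $\lambda>0$, and elsewhere by compactness.

Fix $\theta$ with $1/\delta<\theta<2\lambda$, and an integer $m$ with $m\kappa\ge\theta+1$. Then $L(V^m)\le-(\theta+1)V^m$. The bounded function $L|\phi|^2+\theta|\phi|^2$ is nonpositive near $e$ by (5). It is therefore at most $NV^m$ on $B$, for some constant $N>0$. Consequently

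$$
F=|\phi|^2+NV^m\quad\text{satisfies}\quad LF\le-\theta F .
$$

By (4), the numbers $u_k=\mathbb EF(X_k)$ satisfy $u_k\le(1-\theta\delta/k)\,u_{k-1}+C/k^2$ for large $k$. Since $\theta\delta>1$, induction gives $u_k\le D/k$ for a sufficiently large $D\ge C/(\theta\delta-1)$. As $|\phi|^2\le F$, the rate follows.

### Step 2. Reduction to a random walk

Define

$$
w(t)=tZ_{\lfloor t\rfloor},\qquad J(t)=\int_0^tZ_{\lfloor s\rfloor}\,ds,\qquad U=w+QJ .
$$

Then $U(0)=0$, and $U(t)-U(k)=(t-k)\,\delta AZ_k$ for $k\le t<k+1$. Put $g(x,y)=d_x\phi(v(x,y))$. Applying (4) to $\phi$ gives

$$
\begin{aligned}
U(k+1)-U(k)&=(k+1)(Z_{k+1}-Z_k)+\delta AZ_k\\
&=\delta\,(\xi_{k+1}+\eta_{k+1}+\zeta_k)+O\big(1/(k+1)\big),
\end{aligned}
$$

where the three terms are as follows.

* The vectors $\xi_{k+1}=v(e,P_{k+1})$ are i.i.d., bounded and centred, with covariance $\Gamma$.
* The vectors $\eta_{k+1}=g(X_k,P_{k+1})-g(e,P_{k+1})-L\phi(X_k)$ are martingale differences. The map $g$ is bounded, and $g(\cdot,y)$ is continuous at $e$ for $y\in\operatorname{supp}\mu$. So $\mathbb E|\eta_k|^2\to0$ by Theorem 1.
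* The vectors $\zeta_k=L\phi(X_k)+AZ_k$ satisfy $|\zeta_k|\le\omega(X_k)|Z_k|$ by (5), where $\omega$ is bounded and $\omega(x)\to\omega(e)=0$ as $x\to e$. Cauchy–Schwarz and Step 1 give $\mathbb E|\zeta_k|=o(k^{-1/2})$.

Let $S_k=\xi_1+\dots+\xi_k$. Summing the increments and using Doob's inequality, we get

$$
\mathbb E\sup_{s\le t}\big|U(s)-\delta S_{\lfloor s\rfloor}\big|=o(\sqrt t)\qquad(t\to\infty).
$$

By Donsker's theorem, $U_n:=n^{-1/2}U(n\,\cdot)\Rightarrow\beta$. Doob's inequality for $S_k$, together with $U(t)=O(t)$ for $t<1$, also gives

$$
\mathbb E\sup_{s\le t}|U_n(s)|\le C\sqrt t\qquad\text{for all }n\ge1,\ t\ge0 . \tag{6}
$$

The same bound holds for $\beta$.

### Step 3. Passage to the limit

Off the integers, $U=tJ'+QJ$, that is, $(t^QJ)'=t^{Q-I}U$. For $t\le1$ we have $t^QJ(t)=t^{\delta A}Z_0$, which tends to $0$ as $t\downarrow0$. Integrating gives $J(t)=\int_0^1u^{Q-I}U(tu)\,du$. Hence $w=\Phi_0U$, where

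$$
(\Phi_\tau f)(t)=f(t)-Q\int_\tau^1u^{Q-I}f(tu)\,du .
$$

Thus $n^{-1/2}w(n\,\cdot)=\Phi_0U_n$, and this process differs from $Y_n$ by at most $2r/\sqrt n$.

Fix $T>0$. For $\tau>0$, the linear map $\Phi_\tau$ is bounded in the supremum norm on $[0,T]$. Since $\beta$ is continuous, $\Phi_\tau U_n\Rightarrow\Phi_\tau\beta$. Also $\|u^{Q-I}\|=u^{\delta\lambda-2}$ for $0<u\le1$, so (6) gives

$$
\sup_n\,\mathbb E\sup_{t\le T}\big|(\Phi_0U_n-\Phi_\tau U_n)(t)\big|
\le C'\sqrt T\int_0^\tau u^{\delta\lambda-3/2}\,du .
$$

The right side tends to $0$ with $\tau$, because $\delta\lambda>1/2$. The same estimate holds for $\beta$, and shows that $\Phi_0\beta$ is continuous. Such a uniform approximation allows the limits in $n$ and $\tau$ to be exchanged [4, Theorem 3.2]. So $Y_n\Rightarrow\Phi_0\beta$ on every $[0,T]$, and hence in $D([0,\infty),T_eM)$.

Finally, integration by parts gives

$$
(\Phi_0\beta)(t)=\beta_t-Q\,t^{-Q}\int_0^ts^{Q-I}\beta_s\,ds=\int_0^t(s/t)^Q\,d\beta_s=Y(t).\qquad∎
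$$

In [3], where $Q$ is positive definite, the limit is defined as the diffusion $dy=-t^{-1}Qy\,dt+d\beta$ that tends to $0$ in probability as $t\downarrow0$. This equation says $d(t^Qy)=t^Q\,d\beta$, so that diffusion is exactly $Y$.
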